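\documentclass[aps,prl,reprint,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\def\>{\rangle}\def\<{\langle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Which quantum events can have a successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A quantum theory of events must say how earlier events bring about
  later ones. We determine when this can be done unitarily, causally
  and covariantly. Call an event elementary if its internal states
  carry an irreducible unitary representation of the Lorentz group.
  Such an event can influence its future if and only if the
  representation is in the principal series, or in the complementary
  series with parameter at most $1/2$. Events with finitely many
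  internal states cannot, whatever their interactions. An elementary
  event can be followed by one of its own kind only in the two
  representations of Majorana. For events that carry a four-velocity
  we construct an interacting theory with multi-fingered proper time,
  in which systems are successions of events and obey the textbook
  axioms.
\end{abstract}

\maketitle

In relativity a physical system is a chain of events, each brought
about by the ones before it. Quantum mechanics starts from the other
end. Its axioms assign (a)~a Hilbert space to a system, (b)~a tensor
product to several systems, (c)~a unitary operator to the passage of
time and (d)~Born probabilities to measurements, and the system is
there throughout. Maccone \cite{maccone} singled out this mismatch as
an obstacle to quantum gravity. He asked for a Hilbert space of
events, for a rule of composition under which later events are
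influenced by earlier ones and form systems, and for a dynamics with
no privileged time, with (a-d) surviving as a special case. The first
request is met by geometric event-based quantum mechanics \cite{geb},
which builds a Fock space over $L^2(\R^4)$ and obtains free
relativistic particles from constraints. That theory has no
interactions, and no rule by which one event brings about another.

In this paper we give the three requests a precise form and classify
the elementary events that can satisfy them. The classification
excludes the Hilbert space of \cite{geb}. We then construct, on a
larger space, an interacting theory that satisfies all three.

Let $G=SL(2,\mathbb C)$ act on Minkowski space by Lorentz
transformations $\Lambda_g$, and let $I_+$ be the open forward cone.
Our axioms are the following.
\begin{enumerate}
\item Events. A {\em type} is a continuous unitary representation
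  $\pi$ of $G$ on a separable space $K$. One event of this type is
  described by $\Phi\in L^2(\R^4;K)$, which transforms into
  $\pi(g)\Phi(\Lambda_g^{-1}(x-a))$. By the imprimitivity theorem,
  this is the most general space with a sharp covariant spacetime
  position (see \cite{toller}). Collections of events are described by
  the Bose Fock space $\F_K$ over it, with empty state $\Omega$.
\item Succession. Incoming events produce outgoing ones through an
  isometry $V:\F_K\to\F_{K'}$ that intertwines the Poincar\'e
  transformations. The outgoing type $K'$ is arbitrary and may include
  any environment. Events may interact, and may be created or
  destroyed. Since $\Omega$ is the only invariant state, we can fix
  the phase so that $V\Omega=\Omega$.
\item Multi-fingered time. A region $D$ factorizes the Fock space as
  $\F(D)\otimes\F(D^c)$. Let $\A(D)$ and $\A'(D)$ be the bounded
  operators on the first factor, for incoming and outgoing events. If
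  $D$ is a {\em past set}, namely it contains the causal past of each
  of its points, then
  \begin{equation}\label{causal}
    V^\dagger\A'(D)V\subset\A(D).
  \end{equation}
  In words, what has come out before any cut of spacetime depends only
  on what went in before that cut.
\end{enumerate}
We call such a $V$ a {\em law}. Laws can be composed, and it is this
composition that joins an event to its successors. We write $\F(S)$
for the second quantization of a one-event isometry $S$. A law is {\em
  trivial} if it equals $\F(1\otimes w)$ for an isometric
$G$-intertwiner $w:K\to K'$, so that every event stays where it is and
affects no other. A type is {\em inert} if all laws with that incoming
type are trivial.

The irreducible types are known \cite{gms}. Besides the
one-dimensional one, they carry labels $(\sigma,j)$. The principal
series has imaginary $\sigma$ and $j=0,\frac12,1,\dots$ The
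complementary series $K_s$ has $\sigma=s\in(0,1)$ and $j=0$. The {\em
  Majorana types} \cite{majorana} are $(\frac12,0)$ and $(0,\frac12)$.
We prove three theorems.
\begin{enumerate}
\item[I.] Inert events. An irreducible type is inert if and only if it
  is one-dimensional or is $K_s$ with $s>\frac12$. Direct sums of such
  types are inert. In particular, every finite-dimensional type is
  inert.
\item[II.] Events followed by their own kind. Let $K$ be irreducible,
  and let $\M$ be any space of additional labels on which $G$ acts
  trivially. A nontrivial law that sends one event of type $K$ to one
  event of type $K\otimes\M$ exists if and only if $K$ is a Majorana
  type.
\item[III.] Systems from events. Let $\mathbb H$ be the hyperboloid of
  four-velocities. For every quantum circuit on finitely many qubits
  there are a finite $d$ and a unitary law on the type $L^2(\mathbb
  H)\otimes\mathbb C^d$ under which successions of events perform that
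  circuit exactly, in their proper time.
\end{enumerate}
The last sentence of I follows from the others, because
finite-dimensional unitary representations of $G$ are trivial. The
proofs of I and II share three preliminary steps, which reduce a law
to a problem about a Schr\"odinger operator on the line.

The first step passes to a single event. If no incoming event lies in
a past set $D$, then by (\ref{causal}) the outgoing state in $D$ is
the one produced by $\Omega$, so no outgoing event lies in $D$. Let
$S$ be the restriction of $V$ to one-event states. Its range is
orthogonal to $\Omega$. Describe $n\geq1$ outgoing events by their
mean position and their relative positions. Then $S$ maps
$L^2(\R^4;K)$ into $L^2(\R^4;K'')$, where the type $(K'',\pi'')$
collects $n$, the relative positions and the internal states.
Half-spaces are convex, so $S$ preserves the property of vanishing in
the past of a spacelike hyperplane. As it commutes with translations,
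$S$ is a convolution whose kernel is supported in the closure of
$I_+$.

Write $\Phi(x)=\int d^4p\,e^{-ip\cdot x}\tilde\Phi(p)$. The support
property holds if and only if $S$ multiplies $\tilde\Phi$ by the
boundary value $S(p)$ of a holomorphic function $S(\zeta)$ on the tube
$\R^4+iI_+$, with $\|S(\zeta)\|\leq1$ \cite{foures}. Here $S(p)$ is an
isometry for almost every $p$, and
\begin{equation}\label{cov}
  S(\Lambda_g\zeta)=\pi''(g)S(\zeta)\pi(g)^{-1}.
\end{equation}
Conversely, any function with these properties defines a law $\F(S)$.
Indeed, $\F(S)^\dagger\cdot\F(S)$ sends the normal-ordered Weyl
operator of $\Phi$ to that of $S^\dagger\Phi$, and $S^\dagger\Phi$ is
supported in a past set whenever $\Phi$ is.

{\em Lemma 1. If $S(\zeta)$ is constant, then $V$ is trivial.}

The constant $w$ is a $G$-intertwiner by (\ref{cov}). Apply $S$ to a
state supported in $0<x^0<\epsilon$. All outgoing times must be
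positive, so every vector in the range of $w$ is supported where all
relative times exceed $-\epsilon$. These times sum to zero and
$\epsilon$ is arbitrary, so the components with $n\geq2$ vanish. Hence
$V$ agrees with $W=\F(1\otimes w)$ on one-event states.

Now let $D=\{x^0\leq t\}$, let $\chi\in\F(D)$ be a normalized
one-event state, and put $A=|W\chi\>\<\Omega|\otimes1\in\A'(D)$. By
(\ref{causal}), $V^\dagger AV=B\otimes1$ for some $B$. Acting on the
empty state gives $B\Omega=\chi$. Therefore, for any
$\chi'\in\F(D^c)$,
\[
  V^\dagger AV(\Omega\otimes\chi')=\chi\otimes\chi'.
\]
Since $\|A\|=1$, equality of norms forces $AV(\Omega\otimes\chi')$
into the range of $V$. So
$V(\chi\otimes\chi')=AV(\Omega\otimes\chi')$. If $V=W$ on states of
$n-1$ events, it follows that $V=W$ on states with one event before
$t$ and $n-1$ after it. Almost every configuration has a unique
earliest event, so as $t$ varies these states span the $n$-event
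space. Induction proves the lemma.

The second step examines spacelike momenta. Represent $x$ by the
matrix $x^0+\vec x\cdot\vec\sigma$, on which $g$ acts as $X\mapsto
gXg^\dagger$. The subgroup $H=SL(2,\R)$ fixes the spacelike unit
vector $e_2$. The null rotations
$N_a=\left(\begin{smallmatrix}1&ia\\0&1\end{smallmatrix}\right)$ send
$e_2$ to $e_2-a\ell$, with $\ell=(1,0,0,1)$. Write
$\pi(N_a)=e^{-ia\eta}$, and let $E_c$ be the spectral projection of
$\eta$ on $(-\infty,c]$. Define $\eta''$ and $E''_c$ likewise.

{\em Lemma 2. For almost every $\mu>0$, $T=S(\mu e_2)$ is an isometric
  $H$-intertwiner and}
\begin{equation}\label{raise}
  E''_cT=E''_cTE_c\quad\mbox{\em for all }c.
\end{equation}
{\em If almost all these $T$ are $G$-intertwiners, then $S(\zeta)$ is
  constant.}

For almost every $p$, $S(p+i\epsilon y)$ tends weakly to the isometry
$S(p)$ as $\epsilon\downarrow0$, for all $y\in I_+$. This is the
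theorem on restricted boundary limits (\cite{steinweiss}, ch.~III.5),
applied to countably many matrix elements. By (\ref{cov}), the set of
such $p$ is Lorentz invariant and the limit is covariant on it. The
set therefore contains almost every spacelike hyperboloid, and $T$
intertwines $H$.

The function $b\mapsto S(\mu e_2+\mu b\ell+i\epsilon e_0)$ is bounded
and holomorphic for $\mathrm{Im}\,b\geq0$. For real $b$ it tends to
$e^{ib\eta''}Te^{-ib\eta}$ as $\epsilon\downarrow0$. By dominated
convergence, all matrix elements of this limit have Fourier spectrum
in $[0,\infty)$. A matrix element between vectors with $\eta''\leq c$
and $\eta\geq c+\delta$, where $\delta>0$, also has spectrum in
$(-\infty,-\delta]$, so it vanishes. This gives (\ref{raise}).

For the last claim we use two standard facts \cite{pct}. A bounded
holomorphic function on the tube vanishes if its boundary values
vanish on an open set. A Lorentz-invariant one is a holomorphic
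function of $\zeta^2\in\mathbb C\setminus[0,\infty)$. If almost all
$T$ are $G$-intertwiners, the first fact shows that every $S(\zeta)$
is one, so $S(\zeta)$ is Lorentz invariant by (\ref{cov}). Fix one
$\mu$ and a unit vector $k$. The function $\<Tk|S(\zeta)k\>$ is bounded
by $1$ and equals $1$ at the interior point $\zeta^2=-\mu^2$. By the
maximum principle it is constant, so $S(\zeta)k=Tk$. The lemma is
proved.

Equation (\ref{raise}) has a consequence that we use twice. Let $w$ be
an isometry with $E''_cw=wE_c$. Then
\begin{equation}\label{rule}
  Tk=wk\quad\Longrightarrow\quad TE_ck=wE_ck\ \mbox{ for all }c.
\end{equation}
Indeed, $wE_ck=E''_cTk=E''_cTE_ck$. The vectors $wE_ck$ and $TE_ck$
have the same norm, so the projection $E''_c$ leaves $TE_ck$
unchanged.

The third step computes the Casimir operator of $H$ in a basis where
$\eta$ is diagonal. The type $(\sigma,j)$ acts on functions of
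$z=z_1+iz_2$ by \cite{gms}
\[
  \pi(g^{-1})f(z)=|\gamma|^{-2-2\sigma}
  \Big(\frac{\gamma}{|\gamma|}\Big)^{-2j}
  f\Big(\frac{g_{11}z+g_{12}}{\gamma}\Big),
\]
where $\gamma=g_{21}z+g_{22}$. Let $\hat f(\xi,\eta)$ be the Fourier
transform of $f$. The squared norm is $\int d\xi\,d\eta\,
(\xi^2+\eta^2)^{-\mathrm{Re}\,\sigma}|\hat f|^2$, and the variable
$\eta$ is the generator defined above. The generators of $H$ are
$X_-=\partial_1$, $X_0=z_1\partial_1+z_2\partial_2+1+\sigma$ and
\[
  X_+=(z_1^2-z_2^2)\partial_1+2z_1z_2\partial_2+2(1+\sigma)z_1+2ijz_2.
\]
The Casimir operator $\Cas=X_0^2-X_0-X_+X_-$ is therefore
\[
  (z_2\partial_2+\sigma)(z_2\partial_2+\sigma+1)
  +z_2^2\partial_1^2-2ijz_2\partial_1 .
\]
Pass to $\hat f$ and set $\eta=|\xi|\sinh r$. For $\pm\xi>0$ this
operator becomes
\[
  \partial_r^2+\big[(1-2\sigma)\tanh r\pm2ij\sech r\big]\partial_r
  +\sigma(\sigma-1).
\]
The substitution
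$\hat f=(\cosh r)^{\sigma-1/2}e^{\mp ij\arctan\sinh r}\,\psi$ removes
the first derivative and gives
\begin{equation}\label{split}
  K=\bigoplus_\pm L^2(\R_\pm,|\xi|^{1-2\mathrm{Re}\,\sigma}d\xi)
  \otimes L^2(\R,dr),
\end{equation}
with $\Cas=-\frac14-L_\pm$, $L_\pm=-\partial_r^2+q_\pm$ and
\begin{equation}\label{pot}
  q_\pm=(\tfrac14-\sigma^2-j^2)\sech^2r\mp2i\sigma j\sech r\tanh r .
\end{equation}
The real translations and dilations in $H$ act only on the first
factors in (\ref{split}), irreducibly and inequivalently. The
self-adjoint closure of $\Cas$ commutes with them, so it acts only on
the second factors. There it equals $-\frac14-L_\pm$, because $q_\pm$
is real and bounded and $L_\pm$ is essentially self-adjoint on test
functions. Note that {\em the potential (\ref{pot}) vanishes exactly
  for the two Majorana types}.

We also need the bound states. The operators $L_\pm$ belong to the
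Scarf family \cite{cooper}
\[
  L_{\alpha,\beta}=-\partial_r^2+(\beta^2-\alpha^2-\alpha)\sech^2r
  +\beta(2\alpha+1)\sech r\tanh r .
\]
The principal series has $\alpha=j-\frac12$ and $\beta=\mp i\sigma$,
while $K_s$ has $\alpha=s-\frac12$ and $\beta=0$. With
$Q=\partial_r+\alpha\tanh r+\beta\sech r$, one has
\[
  Q^\dagger Q=L_{\alpha,\beta}+\alpha^2,\qquad
  QQ^\dagger=L_{\alpha-1,\beta}+\alpha^2 .
\]
So every eigenvalue of $L_{\alpha,\beta}$ other than $-\alpha^2$ is an
eigenvalue of $L_{\alpha-1,\beta}$. Moreover, $L_{\alpha,\beta}\geq0$
if $\alpha=0$, if $\alpha=-\frac12$, or if $\beta=0$ and
$-1\leq\alpha\leq0$. Hence negative eigenvalues in the principal
series are at most $-\frac14$, and $K_s$ has none for $s\leq\frac12$.
For $s>\frac12$ there is exactly one, $-(s-\frac12)^2$, with
eigenfunction $(\cosh r)^{1/2-s}$.

Thus, for $s>\frac12$, the number $s(s-1)\in(-\frac14,0)$ is an
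eigenvalue of $\Cas$ in $K_s$ and in no other irreducible type. Its
eigenspace $\E$ consists of the $\hat f$ that do not depend on $\eta$,
namely $f=h(z_1)\delta(z_2)$. The group $H$ acts on $h$ by one of its
own complementary series, so $\E$ is irreducible under $H$
\cite{mukunda,mollers}.

We can now prove the theorems in order.
\par\noindent (I)~Suppose first that $K$ is one-dimensional. The range
of $T$ is then fixed by the noncompact group $H$. By the Howe-Moore
theorem \cite{howemoore}, a vector fixed by a noncompact closed
subgroup is fixed by $G$. So $T$ is a $G$-intertwiner.

Next let $K=K_s$ with $s>\frac12$. Since $T$ intertwines $H$, it maps
$\E$ into the eigenspace of $\Cas$ in $K''$ with eigenvalue $s(s-1)$.
Decompose $K''$ into a direct integral of irreducible types. The
components of an eigenvector are eigenvectors with the same
eigenvalue. This eigenspace is therefore $\E\otimes\M$, where
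$K_s\otimes\M$ is the sum of all copies of $K_s$ in $K''$. By Schur's
lemma, $Tk=k\otimes v$ on $\E$ for a unit vector $v\in\M$. Apply
(\ref{rule}) to the $G$-intertwiner $wk=k\otimes v$. We find that
$T=w$ on all vectors $E_ck$ with $k\in\E$. These are the functions
$\hat h(\xi)1_{\eta\leq c}$, which span $K_s$. So $T$ is again a
$G$-intertwiner.

In both cases Lemma 2 makes $S(\zeta)$ constant. For a direct sum the
argument applies to each summand. Lemma 1 then shows that the law is
trivial.

It remains to give a nontrivial law for every other irreducible type.
The Majorana types are the even and odd states of a two-mode
oscillator. They carry a four-vector $\Gamma^\mu$ of quadratic
Hamiltonians, with $\Gamma^0=J+\frac12$ on spin $J$
\cite{majorana,bekaert}. For $\tau>0$ define the covariant unitary
\begin{equation}\label{maj}
  S(p)=e^{i\tau\Gamma\cdot p}.
\end{equation}
In any frame, $e^{i\tau\Gamma^0p^0}$ advances $x^0$ by
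$\tau\Gamma^0\geq\tau/2$, while $e^{-i\tau\vec\Gamma\cdot\vec p}$
commutes with $x^0$. Real quadratic Hamiltonians are essentially
self-adjoint on Hermite functions, so Trotter's formula applies at
each $p$. It shows that $S$ maps states supported in $x^0>t$ to states
supported in $x^0>t+\tau/2$. This holds in every frame, so $\F(S)$ is
a nontrivial law.

For $0<s<\frac12$, the map $f(z)\mapsto f(z)\delta(z-z')$ embeds $K_s$
in $K_{1/2}\otimes K_{s+1/2}$ \cite{naimark}. It intertwines $G$, and
it is a multiple of an isometry because the convolution of the weights
$(\xi^2+\eta^2)^{-1/2}$ and $(\xi^2+\eta^2)^{-s-1/2}$ is a multiple of
$(\xi^2+\eta^2)^{-s}$. Following this embedding by (\ref{maj}) on the
first factor gives a nontrivial law.

A type in the principal series consists of square-integrable sections
$f(\vec n)$ over the sphere of null directions. Let
$K'=K\otimes L^2(\R_+,d\lambda/\lambda)$, where $G$ acts on
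$(\vec n,\lambda)$ through the null vector $\lambda(1,\vec n)$. Put
$\omega=\zeta\cdot(1,\vec n)$, which has positive imaginary part in
the tube, and define
\[
  [S(\zeta)f](\vec n,\lambda)
  =\frac{\sqrt2\,\lambda\omega}{(\lambda\omega+i)^2}\,f(\vec n).
\]
This is holomorphic, covariant and nonconstant. Since
$|\lambda\omega+i|^2\geq\lambda^2|\omega|^2+1$, the squared modulus of
the prefactor has integral at most $1$ against $d\lambda/\lambda$,
with equality for real $\omega\neq0$. So $S(\zeta)$ is a contraction
with isometric boundary values, and $\F(S)$ is a nontrivial law. This
proves~I.
\par\noindent (II)~Equation (\ref{maj}) gives existence for the
Majorana types, and I covers the one-dimensional type. Let $K$ be any
other irreducible type, so that $q_\pm\not\equiv0$, and take
$K''=K\otimes\M$. Since $T$ intertwines real translations and
dilations, it acts only on the second factors in (\ref{split}), by
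isometries $T_\pm:L^2(\R)\to L^2(\R)\otimes\M$. These intertwine
$L_\pm$. By (\ref{raise}), they map functions that vanish for $r<r_0$
to functions that vanish for $r<r_0$. We claim that
\begin{equation}\label{claim}
  T_\pm\psi=\psi\otimes v_\pm
\end{equation}
for fixed vectors $v_\pm$. We drop the signs while proving this.

Suppose that $L$ has an eigenfunction $\psi_0$. Its eigenvalue is
simple, so $T\psi_0=\psi_0\otimes v$. By (\ref{rule}), with
$1_{r\leq c}$ in place of $E_c$, the same formula holds for all
$1_{r\leq c}\psi_0$. These functions span $L^2(\R)$, because the zeros
of $\psi_0$ are isolated. This gives (\ref{claim}).

Suppose now that $L$ has no eigenfunction. We use the scattering
theory of real, exponentially decaying potentials \cite{deift}. Let
$f_R\sim e^{i\kappa r}$ at $+\infty$ and $f_L\sim e^{-i\kappa r}$ at
$-\infty$ be the Jost solutions of $Lf=\kappa^2f$. For $h\in L^2$
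supported in some half-line $(r_0,\infty)$, put
$h^\sharp(\kappa)=\int dr\,f_R(r,\kappa)h(r)$. This is holomorphic for
$\mathrm{Im}\,\kappa>0$, with $L^2$ boundary values. The spectral
measure of $h$, as a measure in $\kappa>0$, has density
\begin{equation}\label{dens}
  \frac{|h^\sharp(\kappa)|^2+|h^\sharp(-\kappa)|^2
  +2\,\mathrm{Re}\big[R\,h^\sharp(\kappa)\overline{h^\sharp(-\kappa)}\big]}
  {2\pi},
\end{equation}
where $R(\kappa)$ is the reflection coefficient, analytic at real
$\kappa\neq0$. A potential without bound states is determined by $R$.
Since $q\not\equiv0$, it follows that $R\neq0$ almost everywhere.

Let $\mathrm{Im}\,\kappa>0$ and $\Pi=1_{r<r_0}$. The Green function of
$L$ gives
\[
  \Pi(L-\kappa^2)^{-1}h=h^\sharp(\kappa)\,\Pi f_L/\mathcal W(\kappa),
\]
where $\mathcal W\neq0$ is the Wronskian. The same holds for $Th$.
Since $T$ commutes with the resolvent and $\Pi T=\Pi T\Pi$, we obtain
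\[
  h^\sharp(\kappa)\,\Pi T\Pi f_L=\Pi f_L\otimes(Th)^\sharp(\kappa).
\]
Hence $(Th)^\sharp=\theta\,h^\sharp$, where $\theta(\kappa)\in\M$ does
not depend on $h$, is holomorphic, and obeys $\|\theta\|\leq1$.

The vectors $h$ and $Th$ have the same spectral measure. For real
$\kappa\neq0$ the solutions $f_R(r,\pm\kappa)$ are independent. As $h$
runs through a suitable countable set of compactly supported
functions, the pairs $(h^\sharp(\kappa),h^\sharp(-\kappa))$ are thus
dense in $\mathbb C^2$. Comparing (\ref{dens}) for $h$ and $Th$ gives,
almost everywhere,
\[
  \|\theta(\pm\kappa)\|=1,\qquad
  R(\kappa)\<\theta(-\kappa)|\theta(\kappa)\>=R(\kappa).
\]
So $\theta(\kappa)=\theta(-\kappa)$ on the real axis. The functions
$\theta(\kappa)$ in the upper half-plane and $\theta(-\kappa)$ in the
lower one then join into a bounded entire function, which is a
constant $v$. By (\ref{dens}), $h^\sharp$ determines $h$. This gives
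(\ref{claim}).

Finally, $v_+=v_-$. Otherwise $T-1\otimes v_-$ would be a nonzero
multiple of the projection on $\xi>0$, which would then commute with
$H$. On its range the translation generator $\xi$ is positive. Such a
representation of $SL(2,\R)$ is a direct sum of lowest-weight
representations, so $\Cas$ would have pure point spectrum there. But
$L_+$ has continuous spectrum. Therefore $T=1\otimes v$ is a
$G$-intertwiner, and Lemmas 2 and 1 prove~II.
\par\noindent (III)~An event now has a position $x$, a four-velocity
$u\in\mathbb H$ and a label in $\{1,\dots,d\}$. Fix a proper time
$\tau>0$, an integer $m\geq1$, a unitary $Y$ on $\mathbb C^d$ and a
real symmetric function $\varphi$ of two labels. In a configuration
$\{(x_i,u_i)\}$, the $i$th event starts a {\em system}, namely the
succession of points $x_i^a=x_i+a\tau u_i$, with $a=0,\dots,m$.
Consecutive points bound a segment. We say that two segments of
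different systems {\em meet} if each starts in the chronological past
of the end of the other.

To the configuration we attach a circuit on the labels. At every point
$x_i^a$ with $a\geq1$, apply $Y$ to the $i$th label. For every pair of
segments that meet, apply the diagonal gate $e^{i\varphi}$ to their
two labels, after any $Y$ gates at their starts and before the $Y$
gates at their ends. Both starts precede both ends, so the time of any
inertial frame yields an ordering that obeys these rules. The rules
fix the order of any two gates that might not commute. The product of
the gates is therefore independent of the frame, and of the numbering
of the events. Acting with it on each configuration defines a
Poincar\'e-invariant unitary $U$ on Fock space. Let $\Sigma$ be the
unitary shift $(x,u)\mapsto(x+m\tau u,u)$, and set
\begin{equation}\label{model}
  V=\F(\Sigma)\,U .
\end{equation}

To verify (\ref{causal}), fix a past set $D$. Call a $Y$ gate {\em
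  done} if its point is in $D$. Call a diagonal gate done if at least
one of its two segments ends in $D$, in which case both start in $D$.
Every gate that must precede a done gate is itself done. Hence
$U=U^DU_D$, where $U_D$ is the product of the done gates. These gates
involve only systems that start in $D$ and are determined by those
systems alone, so $U_D\in\A(D)$. Likewise, $U^D$ involves only systems
whose last point is outside $D$, and is determined by them alone.

For $A\in\A'(D)$, the operator $\tilde A=\F(\Sigma)^\dagger
A\F(\Sigma)$ acts only on events with $x+m\tau u\in D$. It therefore
belongs to $\A(D)$ and commutes with $U^D$. So $V^\dagger
AV=U_D^\dagger\tilde AU_D\in\A(D)$, and $V$ is a law. The vectors
$U_D\Phi$ give a state on every cut. The passage from one cut to a
later one is the unitary product of the gates between them, and does
not depend on the intermediate cuts.

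Now take a circuit on $N$ qubits. Write it as $m$ layers, each made of
controlled-$Z$ gates followed by one-qubit gates, as is possible for
every unitary \cite{barenco}. Let a label consist of a name
$i\in\{1,\dots,N\}$, a counter modulo $m$ and a bit. Let $Y$ apply the
one-qubit gate prescribed for that name and counter, and then advance
the counter. Let $\varphi=\pi$ if the two counters agree, both bits
are $1$ and that layer has a controlled-$Z$ gate between the two
names. Let $\varphi=0$ otherwise.

Prepare one event for each name, with the counters at the first layer
and the bits in an arbitrary joint state $|\psi\>$. Choose wave
packets supported near a common $(x,u)$. If they are narrow enough,
all segments with the same index $a$ meet, and segments with different
indices contribute no phase. The circuit acting on the bits is then
the given one for every configuration in the support. On a cut between
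the $a$th and $(a+1)$th points of all systems, the bits factor out in
the state obtained from $|\psi\>$ by the first $a$ layers. This
proves~III.

The bits thus have (a)~a state vector in (b)~a tensor product, and
(c)~evolve unitarily in steps of proper time. Measurements follow
(d)~the Born rule on the outgoing events, and intermediate ones are
included by writing their outcomes in memory qubits, as proposed in
\cite{maccone}. With broad wave packets, instead, the same law
(\ref{model}) describes events at superposed times, and different
configurations perform their gates in different causal orders,
coherently.

Several ingredients come from earlier work. Condition (\ref{causal})
on a Fock space is a continuum form of the causal boxes of
\cite{boxes}, which are not required to have any symmetry. Lemma 1
uses the familiar fact that a pure state cannot be correlated with
anything else. Lorentz-invariant causal operators on a single scalar
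wave function were analyzed by Four\`es and Segal \cite{foures}, and
that case of I is essentially theirs. A classical relative of it is
the impossibility of extracting a direction from a Poisson sprinkling
\cite{bhs}. The reduction of $\Cas$ to an ordinary differential
operator follows \cite{mollers}, where the spherical types are
treated, and the subspace $\E$ was found in \cite{mukunda}. It has
long been known that the Majorana types are the only irreducible ones
with a covariant first-order wave equation \cite{gms}. Theorem II
assumes no differential equation and covers all laws, however nonlocal
their kernels.

Evolving an event in an invariant parameter is Stueckelberg's idea,
and events carrying a timelike vector appear in its later development
\cite{horwitz}. Circuits whose order is a causal order appear in
quantum causal histories \cite{markopoulou}. In (\ref{model}) that
order is itself determined by the quantum positions. Other recent
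spacetime formulations rewrite a given theory of systems on a tensor
product over times \cite{diaz}. None of these works, to our knowledge,
contains the threshold $s=\frac12$, the uniqueness in II, or their
extension to interacting events.

The hypotheses limit the scope of the results. The negative statements
concern isometries, so they do not apply to lossy evolutions. They
also use the whole of $L^2(\R^4;K)$, which contains spacelike momenta,
as any space with a sharp covariant position must. If only
positive-energy states are kept, no nonzero one-event state vanishes
on an open region, and (\ref{causal}) cannot be posed in this form.
Positive energy is nevertheless preserved by every law, since total
four-momentum is conserved. For example, on forward timelike momenta
and rest-frame spin $J$, (\ref{maj}) is the phase
$e^{i\tau(J+1/2)\sqrt{p^2}}$. Its stationary states obey Majorana's
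equation and describe free particles of sharp mass and spin. The
interacting law (\ref{model}) has straight worldlines and recovers
finite-dimensional systems. We have not shown that Majorana events can
interact, nor treated a dynamical metric or closed timelike curves.

In conclusion, a covariant Hilbert space of events is not enough to
obtain systems from events. Under axioms 1-3, an event needs
infinitely many internal states to have any effect on its future. If
it is elementary and is followed by an event of its own kind, it must
be one of Majorana's. If it carries a four-velocity, the three
requests of \cite{maccone} can be met together, with interactions, and
the axioms (a-d) are recovered.

\end{document}
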